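\documentclass[aps,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,braket,booktabs}

\begin{document}

\title{Optimal loss scaling for every multinode state in a quantum network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metropolitan quantum networks can now link several memories through a central server, but they herald entanglement one pair at a time. Here, we determine the optimal loss scaling for heralding any pure state of $N$ remote qubits in one round. It is set by one integer $\kappa$, the largest Hamming weight in the support of the state, minimized over product bases. With $M$ atomic-ensemble cells per node, excitation probability $\chi$ and link transmissivity $\eta$, a linear-optical server that stores no incoming light succeeds with probability of order $(M\chi\eta)^\kappa$. We prove that no server does better. Linear cluster states have $\kappa=\lfloor 2N/3\rfloor$, compared with the exponent $N-1$ obtained from pairwise links. For GHZ states, we prove that the exponent $\lceil N/2\rceil$ is optimal, raise the multiplexing gain from $M$ to $M^{\lceil N/2\rceil}$, and find the optimal prefactor. The work is theoretical.
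\end{abstract}

\maketitle

Many uses of a quantum network~\cite{reviews}, including conference key agreement, distributed sensing and modular error correction, consume entangled states of more than two nodes. Such states must be distributed through lossy fibers within the lifetime of the memories. When few photons survive in that time, the rate is governed by how many of them a successful event requires.

For two nodes, one photon is enough~\cite{dlcz}. Liu \emph{et al.}\ used this scheme in a star network of three atomic ensembles up to 12.5~km apart, with a server that connects one pair at a time~\cite{liu}. Later experiments reached metropolitan distances with other platforms~\cite{metro} and increased the rate with 225 memory cells per node~\cite{shi}. Three-node states have been made in laboratories by joining pairwise links or by detecting three photons~\cite{three}. In general, teleportation over $N-1$ single-photon links distributes any $N$-qubit state at a cost of $N-1$ photons. We know of two families for which cheaper schemes exist. Roga \emph{et al.}\ herald Dicke states with one photon per excitation~\cite{roga}, and Shimizu \emph{et al.}\ herald Greenberger-Horne-Zeilinger (GHZ) states with $\lceil N/2\rceil$ photons~\cite{shimizu,alwehaibi}. Shimizu \emph{et al.}\ left general states open. To our knowledge, their GHZ exponent has also not been shown to be optimal. Capacity bounds~\cite{plob,ishihara} do not decide this, because they concern the limit of many channel uses with unlimited storage.

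Here, we solve the problem for every pure state of $N$ qubits. We give a server for the ensemble nodes of Ref.~\cite{liu} that heralds the target from the smallest possible number of photons, and that allows these photons to arrive in unrelated modes. We then prove a matching upper bound, which holds even for adaptive protocols with perfect quantum computers at all sites. We report no new experiment. Complete derivations are given in the Supplemental Material (SM).

\section*{The photon cost of a multinode state}

We consider $N$ nodes, each joined to a server by a pure-loss link of transmissivity $\eta$. In one round, each link carries at most $M$ optical modes. A protocol announces success with probability $P$. Conditioned on success, the nodes hold a state of fidelity $F=\bra{\psi}\rho\ket{\psi}$ with the entangled $N$-qubit target $\ket{\psi}$. Local unitaries are free.

We treat two kinds of nodes. An \emph{ensemble node} has $M$ Duan-Lukin-Cirac-Zoller (DLCZ) cells. Each cell is prepared with its write-out mode in the state
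\begin{equation}\label{eq:tmsv}
\ket{R_\chi}=\sqrt{1-\chi}\sum_{n\ge0}\chi^{n/2}\ket{n}\ket{n},
\end{equation}
and that mode is sent to the server. An \emph{arbitrary node} may use its $M$ modes in any way, in either direction and at any energy. In both cases we allow unlimited local processing, storage and classical communication, but no entanglement shared in advance.

Choose an orthonormal basis $\{\ket0,\ket1\}$ at each node and write $\ket\psi=\sum_x\psi_x\ket x$. Let $|x|$ be the number of ones in the string $x$. We define the \emph{photon cost}
\begin{equation}\label{eq:kappa}
\kappa=\min_{\text{product bases}}\ \max\{|x|:\psi_x\ne0\}.
\end{equation}
We also define $F_*$ as the maximum of $\sum_{|x|<\kappa}|\psi_x|^2$ over product bases. The set of bases is compact, so the maximum is attained, and Eq.~\eqref{eq:kappa} gives $F_*<1$.

Our main result has two parts. First, for ensemble nodes with $M\chi\eta\le1$, a linear-optical server with a locally prepared ancilla achieves
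\begin{equation}\label{eq:lower}
P\ge(M\chi\eta)^\kappa e^{-NM\chi\eta/(1-\chi)},\quad
F\ge(1-\chi)^{N+\kappa}.
\end{equation}
Second, every protocol with $F>F_*$ obeys
\begin{equation}\label{eq:upper}
P\le\binom{N}{\kappa}\frac{t^{\kappa}}{(\sqrt F-\sqrt{F_*})^2},
\end{equation}
where $t=M\chi\eta$ for ensemble nodes and $t=M\eta$ for arbitrary nodes.

Fix a required fidelity $F\in(F_*,1)$ and let $t\le1$. For ensemble nodes with $\chi\le(1-F)/(N+\kappa)$, the optimal probability is therefore $\Theta((M\chi\eta)^\kappa)$. Setting $\chi=(1-F)/(N+\kappa)$ shows that for arbitrary nodes it is $\Theta((M\eta)^\kappa)$. The implied constants depend only on $\psi$ and $F$.

\section*{Network architecture for heralding an arbitrary state}

We work in a basis that attains Eq.~\eqref{eq:kappa}, and identify $\ket0$ and $\ket1$ with zero and one atomic excitation. Set $r=M\chi\eta$. Before the round, the server prepares $N$ optical modes $b_1,\dots,b_N$ in the state
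\begin{equation}\label{eq:ancilla}
\ket g=\sum_x m_x\ket{\bar x},\qquad
m_x=\frac{\psi_x\,r^{(\kappa-|x|)/2}}{\sqrt Z}.
\end{equation}
Here $\bar x$ is the bitwise complement of $x$, read as photon numbers, and $Z=\sum_x|\psi_x|^2r^{\kappa-|x|}\le1$.

The server has one station per node. Station $i$ spreads $b_i$ evenly over $M$ modes, mixes each of them with the corresponding incoming mode on a balanced beamsplitter, and counts photons. The round succeeds if every station counts exactly one photon. Node $i$ keeps the cell in whose mode the count occurred, and corrects a sign that depends on the detector. Different nodes may keep different cells.

Each count came either from the node ($x_i=1$) or from the ancilla ($x_i=0$). After summing over modes, a photon from a node contributes a factor $\sqrt r$ to the amplitude. The term $x$ thus has amplitude proportional to $m_xr^{|x|/2}\propto\psi_xr^{\kappa/2}$, and the nodes are left in $\ket\psi$. Two photons arriving from one node never give a success, which makes the scheme suitable for thermal DLCZ sources. The remaining errors come from excitations whose photons were lost. Including them to all orders gives Eq.~\eqref{eq:lower} (SM, Sec.~I).

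A link phase multiplies only the component $x_i=1$, so it need only be known and can be corrected at the node. For GHZ and linear cluster targets, $\ket g$ is a matrix product state of bond dimension two, since it differs from the target by single-site operators. Such a state can in principle be emitted deterministically by one source with an internal qubit~\cite{schoen}. For a four-node GHZ state, it is simply a polarization Bell pair.

Each station is a multimode version of the quantum scissors~\cite{scissors}, which have also been used to undo loss on multipartite states~\cite{nunn}. Teleporting a state prepared at a central node is a standard idea~\cite{avis}, as is combining clicks from different modes~\cite{pairing,shi}. The new step is the ancilla of Eq.~\eqref{eq:ancilla} in the basis of Eq.~\eqref{eq:kappa}, which lets the server supply all but $\kappa$ of the $N$ counts itself.

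\section*{A limit for all network protocols}

The upper bound starts from a known fact. One use of a pure-loss link can be reproduced exactly by teleportation through the weakly squeezed state $\ket{R_\eta}$~\cite{gain,stretch}. Any protocol is thus equivalent to local operations and classical communication (LOCC) on $M$ such states per link. For ensemble nodes, $\ket{R_{\chi\eta}}$ suffices. Either way, the resource on each link is the vacuum except with probability at most $t$.

Now fix the complete record of all measurement outcomes. If link $i$ held the vacuum, node $i$ ends in a pure state that depends only on this record. Call that state $\ket0$. In the resulting product basis, a component of weight at least $k$ can arise only if at least $k$ links were excited, which has probability at most $\binom Nkt^k$. The protocol can change the basis from one record to the next. In every basis, however, the target has probability at least $1-F_*$ on weights $\kappa$ and above. This gives Eq.~\eqref{eq:upper} (SM, Sec.~II).

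The star geometry is not essential for the bound. In any network, everything beyond the first lossy fiber segments leaving the nodes can be counted as part of the server.

\section*{Three-node, GHZ and cluster states}

\begin{table}[b]
\caption{Exponent of $\eta$ in the heralding probability. ``Earlier'' is the best value known to us, with $N-1$ obtained by teleportation over pairwise links. The square lattice is periodic, with sides divisible by five.}
\label{tab}
\begin{tabular}{lcc}
\toprule
Target & Earlier & Optimum $\kappa$\\
\midrule
Dicke, $k\le N/2$ excitations & $k$~\cite{roga} & $k$\\
GHZ & $\lceil N/2\rceil$~\cite{shimizu} & $\lceil N/2\rceil$\\
Linear cluster & $N-1$ & $\lfloor 2N/3\rfloor$\\
Square-lattice cluster & $N-1$ & $\le4N/5$\\
Generic & $N-1$ & $N-1$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab} lists the photon costs derived in Sec.~III of the SM. In a three-node network, pairwise and W-class states cost one photon, and all other entangled states cost two. Every family of bounded-degree graph states saves a constant fraction of the $N$ photons. For the linear cluster, the probability improves on pairwise teleportation by a factor of order $r^{-(\lceil N/3\rceil-1)}$ as $r\to0$, and no further improvement of the exponent is possible.

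For GHZ states with even $N$, we find $F_*=1/2$. Any fixed fidelity above the usual entanglement-witness threshold therefore already costs $N/2$ photons. We can also determine the prefactor. With $k=\lceil N/2\rceil$, the optimum over all servers for ensemble nodes is
\begin{equation}\label{eq:ghz}
P_{\rm opt}=(1+o(1))\binom{2k}{k}(M\chi\eta)^k
\end{equation}
as $M\chi\eta\to0$ and $F\to1$, with $1-F\ge(N+k)\chi$. For two nodes this is $2M\chi\eta$, so the single-photon link of Ref.~\cite{liu} is optimal in this limit. For three nodes it is $6(M\chi\eta)^2$. The server that attains Eq.~\eqref{eq:ghz} uses a general joint measurement. The linear-optical server above has prefactor one for even $N$ and two for odd $N$.

The circuit of Ref.~\cite{shimizu} uses two-level emitters. For $N=2k\ge4$ and excitation probability $p$, it succeeds with probability $\frac{16}{3}(\frac34p\eta)^k$ to leading order. With the same emitters, our server gives exactly the same fidelity. Its success probability is that of $M$ parallel runs of their circuit multiplied by
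\begin{equation}\label{eq:gain}
\tfrac{3}{16}\left(\tfrac43\right)^kM^{k-1}
\end{equation}
when $Mp\eta\ll1$. This exceeds one for every $k\ge2$ once $M\ge4$.

To indicate the scale, we evaluate the formulas for an ideal server. Ref.~\cite{liu} reports $\chi\approx0.01$ and a pairwise heralding probability of $8.0\times10^{-4}$, which suggests $\chi\eta\approx4\times10^{-4}$. With $M=225$~\cite{shi}, we have $r=0.09$. Equation~\eqref{eq:lower} then gives $P\ge5.6\times10^{-3}$ and $F\ge0.94$ for a four-node GHZ state, and $P\ge4.2\times10^{-4}$ and $F\ge0.91$ for six nodes. Parallel runs of the earlier circuit with $p=\chi$ give $P\approx1.1\times10^{-4}$ and $3.2\times10^{-8}$, respectively.

\section*{Discussion and outlook}

We have shown that one integer fixes the optimal loss scaling of every pure multiqubit state, and that atomic ensembles and linear optics attain it. The result applies when fewer than about one photon per link arrives within the storage time. The network of Ref.~\cite{liu} is deep in this regime. When many photons arrive, asymptotic capacities~\cite{plob,ishihara} become the relevant benchmark.

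The main experimental demand is an entangled ancilla that is ready before each round. Loss of ancilla photons and detector inefficiency leave the exponent unchanged, and so does conversion to polarization qubits with the weak-field method of Ref.~\cite{liu} (SM, Sec.~I). We have not analyzed dark counts, mode mismatch or surplus ancilla photons. Three theoretical questions also remain: the best dependence on $1-F$ for arbitrary nodes, the exact cost of two-dimensional cluster states, and the simplest optical server that reaches the prefactor in Eq.~\eqref{eq:ghz}.

\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\bigskip
\begin{center}\textbf{SUPPLEMENTAL MATERIAL}\end{center}

\section{Heralding probability and fidelity}

\subsection{The ideal server}

Write $q=\chi\eta$, $\mu=\chi(1-\eta)$ and $u=(1-\chi)/(1-\mu)$. After the link, one cell $Q$, the lost light $E$ and the arriving mode are in the state $\sum_{x\ge0}\ket{\Lambda_x}_{QE}\ket x$, where
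\begin{equation}
\ket{\Lambda_x}=\sqrt{1-\chi}\;q^{x/2}\sum_{l\ge0}\binom{l+x}{x}^{1/2}\mu^{l/2}\ket{l+x}_Q\ket l_E .
\end{equation}
These vectors are mutually orthogonal, with $\|\Lambda_0\|^2=u$ and $\|\Lambda_1\|^2=uq/(1-\mu)$.

Suppose that a station counts one photon in output $\pm$ of beamsplitter $j$ and none elsewhere. It then applies the bra
\begin{equation}\label{eq:bra}
\frac1{\sqrt2}\Big(\bra{1_j}\bra0_b\pm\frac1{\sqrt M}\bra{\rm vac}\bra1_b\Big),
\end{equation}
where $\ket{1_j}$ has one photon in incoming mode $j$ and none in the other incoming modes. The sign is removed by applying $(-1)^{\hat n}$ to cell $j$. The other $M-1$ cells are in $\ket{\Lambda_0}$ in both terms and factor out. Each of the $(2M)^N$ successful patterns therefore leaves the kept cells and their environments in the unnormalized state
\begin{equation}\label{eq:pattern}
\frac{u^{N(M-1)/2}}{(2M)^{N/2}}\sum_xm_xM^{|x|/2}\bigotimes_{i=1}^N\ket{\Lambda_{x_i}} .
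\end{equation}
Summing the squared norms over patterns, and using $r=Mq$, gives
\begin{equation}\label{eq:P}
P=\frac{u^{NM}r^\kappa}{Z}\sum_x\frac{|\psi_x|^2}{(1-\mu)^{|x|}} .
\end{equation}
The part of Eq.~\eqref{eq:pattern} with all $l=0$ is proportional to $\ket\psi$. Its total probability is $P_0=u^{NM}(1-\mu)^Nr^\kappa/Z$. The other parts are orthogonal to it in the environment, and $|x|\le\kappa$, so
\begin{equation}\label{eq:F}
F\ge P_0/P\ge(1-\mu)^{N+\kappa}\ge(1-\chi)^{N+\kappa}.
\end{equation}
Finally, $Z\le1$ and $1/u=1+q/(1-\chi)\le e^{q/(1-\chi)}$. This proves Eq.~\eqref{eq:lower}.

For a two-level emitter $\sqrt{1-p}\ket{00}+\sqrt p\ket{11}$, the vectors are instead $\ket{\Lambda_0}=\sqrt{1-p}\ket0\ket0+\sqrt{p(1-\eta)}\ket1\ket1$ and $\ket{\Lambda_1}=\sqrt{p\eta}\ket1\ket0$. For the target $(\ket{1^k0^k}+\ket{0^k1^k})/\sqrt2$, the same calculation gives
\begin{equation}
P=(Mp\eta)^k(1-p\eta)^{2kM-k},\qquad F=\Big(\frac{1-p}{1-p\eta}\Big)^k .
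\end{equation}
Ref.~\cite{shimizu} obtains the same $F$ (it quotes $\sqrt F$) with probability $3^{k-1}2^{4-2k}[p\eta(1-p\eta)]^k$. Equation~\eqref{eq:gain} follows.

\subsection{Loss inside the server}

Equal detector losses commute with the beamsplitters. We include them in $\eta$ and in a transmission $\zeta$ of the ancilla modes. We now use $r=Mq/\zeta\le1$ in Eq.~\eqref{eq:ancilla}. The loss-free amplitude of $x$ is proportional to $m_x(Mq)^{|x|/2}\zeta^{(N-|x|)/2}\propto\psi_x$, so this branch again yields $\ket\psi$.

Histories that differ in the number of arriving photons or of lost ancilla photons at some station are orthogonal. Hence $P=\sum_x|m_x|^2\prod_iw(x_i)$, with
\begin{equation}
w(1)=u^M\frac{Mq}{1-\mu},\qquad w(0)=u^M\Big[\zeta+(1-\zeta)\frac{Mq}{1-\mu}\Big].
\end{equation}
The loss-free parts of these weights are $u^M(1-\mu)Mq$ and $u^M(1-\mu)\zeta$. Comparing them at each station gives
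\begin{equation}
P\ge u^{NM}\zeta^{N-\kappa}(Mq)^\kappa,\qquad F\ge\Big[\frac{(1-\chi)^2}{1+(1-\zeta)r}\Big]^N .
\end{equation}

\subsection{Weak-field conversion to polarization qubits}

We return to $\zeta=1$. Following Ref.~\cite{liu}, each node retrieves its cell with efficiency $\eta_r$ into the $H$ polarization and adds a coherent pulse of amplitude $\alpha$ in $V$. We postselect on exactly one photon at each node. Choose $\alpha^2=\eta_r\sqrt\chi$, and use $r=Mq/\sqrt\chi\le1$ in Eq.~\eqref{eq:ancilla}. The loss-free amplitude is proportional to $m_x(Mq\eta_r)^{|x|/2}\alpha^{N-|x|}\propto\psi_x$. This is the target with $1\mapsto H$ and $0\mapsto V$, and it occurs with probability at least
\begin{equation}
u^{NM}(1-\chi)^Ne^{-N\alpha^2}\,\eta_r^N\chi^{(N-\kappa)/2}(Mq)^\kappa .
\end{equation}

A cell with $n$ excitations passes the postselection with probability at most $e^{-\alpha^2}(n\eta_r+\alpha^2)$. The postselection effect is diagonal in $n$, so different strings $x$ do not interfere in the total probability. At one node, the ratio of the total weight to the loss-free weight is at most $\sum_l\chi^l(1+l/\sqrt\chi)$ if $x_i=0$, and at most $\sum_l(l+1)\chi^l(l+1+\sqrt\chi)$ if $x_i=1$. Both sums are at most $(1+\sqrt\chi+\chi)/(1-\chi)^3$. The postselected fidelity is therefore at least $[(1-\chi)^3/(1+\sqrt\chi+\chi)]^N$.

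\section{The upper bound}

\subsection{Replacing the links by squeezed states}

We first verify the simulation of Refs.~\cite{gain}. The sender applies the continuous-variable Bell measurement, with outcome $\beta$, to the input and to one half of $\ket{R_\eta}$. The receiver displaces the other half by $\sqrt\eta\,\beta$. The Kraus operator and its action on a coherent state $\ket\alpha$ are
\begin{equation}
T_\beta=\sqrt{\tfrac{1-\eta}{\pi}}\,D(\sqrt\eta\beta)\,\eta^{\hat n/2}D(-\beta),\qquad
T_\beta\ket\alpha=\sqrt{\tfrac{1-\eta}{\pi}}\,\big\langle\sqrt{1-\eta}\,\beta\,\big|\sqrt{1-\eta}\,\alpha\big\rangle\ket{\sqrt\eta\,\alpha}.
\end{equation}
These are the Kraus operators of the pure-loss channel when its environment is measured in the coherent states. The simulation is therefore exact for all inputs, including entangled ones. It works in either direction, and the resource can be shared before the protocol starts. As in Refs.~\cite{stretch,plob}, any adaptive protocol becomes an LOCC protocol on $M$ copies of $\ket{R_\eta}$ per link.

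For an ensemble node, the state after the link is proportional to $\exp(\sqrt q\,A^\dagger a^\dagger+\sqrt\mu\,A^\dagger e^\dagger)\ket0$. Here $A$, $a$ and $e$ are the atomic, arriving and lost modes. Projecting $e$ on a coherent state $\ket\gamma$ leaves
\begin{equation}
\exp(\sqrt q\,A^\dagger a^\dagger+\sqrt\mu\,\gamma^*A^\dagger)\ket0\propto D_A(\delta)D_a(\sqrt q\,\delta^*)\ket{R_q},\qquad\delta=\frac{\sqrt\mu\,\gamma^*}{1-q}.
\end{equation}
The state shared by the node and the server is a mixture of these states, so it can be prepared from $\ket{R_q}$ by LOCC.

In both cases, the resource on link $i$ has the form $\sqrt{1-\tau}\ket{\rm vac}\ket{\rm vac}+\sqrt\tau\ket{e_i}$, with $\ket{e_i}$ a unit vector orthogonal to the vacuum. Here $\tau=1-(1-\eta)^M$ or $\tau=1-(1-q)^M$, so $\tau\le t$. Expanding the product over links gives $\ket R=\sum_S\ket{R_S}$, where $S$ is the set of excited links and the terms are orthogonal. With $\ket{R_{\ge k}}=\sum_{|S|\ge k}\ket{R_S}$, the union bound gives
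\begin{equation}\label{eq:tail}
\|R_{\ge k}\|^2\le\binom Nkt^k .
\end{equation}

\subsection{The weight of the heralded state}

We may assume that each node outputs a qubit, since resetting any leakage cannot lower $F$. We may also let each party measure whatever it discards, which changes neither $P$ nor $F$. For a complete record $\omega$, the unnormalized output is then a vector
\begin{equation}
\ket{\phi_\omega}=K_\omega\ket R,\qquad K_\omega=K_\omega^{\rm server}\otimes K_\omega^1\otimes\dots\otimes K_\omega^N,\qquad\int K_\omega^\dagger K_\omega\,d\omega=1 .
\end{equation}
The server's factor is a bra, and $K^i_\omega$ maps to the output qubit of node $i$. Writing $\int_s$ for the integral over successful records, we have $P=\int_s\|\phi_\omega\|^2$ and $PF=\int_s|\langle\psi|\phi_\omega\rangle|^2$.

For each $\omega$, choose the basis at node $i$ so that $K_\omega^i\ket{\rm vac}$ is a multiple of $\ket0$. Let $\Pi_k^\omega$ project onto the strings of weight at least $k$ in this basis. The vector $K_\omega\ket{R_S}$ contains the factor $K_\omega^i\ket{\rm vac}$ for every $i\notin S$. It is therefore annihilated by $\Pi_k^\omega$ whenever $|S|<k$. It follows that, for every $k$,
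\begin{equation}\label{eq:key}
\int_s\|\Pi_k^\omega\phi_\omega\|^2=\int_s\|\Pi_k^\omega K_\omega R_{\ge k}\|^2\le\|R_{\ge k}\|^2\le\binom Nkt^k .
\end{equation}

By the definition of $F_*$, we have $\|(1-\Pi_\kappa^\omega)\psi\|^2\le F_*$ for all $\omega$. Thus
\begin{equation}
|\langle\psi|\phi_\omega\rangle|\le\sqrt{F_*}\,\|\phi_\omega\|+\|\Pi_\kappa^\omega\phi_\omega\| .
\end{equation}
Minkowski's inequality and Eq.~\eqref{eq:key} give $\sqrt{PF}\le\sqrt{PF_*}+[\binom N\kappa t^\kappa]^{1/2}$. This is Eq.~\eqref{eq:upper}.

\subsection{The optimal prefactor for GHZ states}

Let $\psi$ be any state whose one-qubit marginals are maximally mixed, and let $k=\lceil N/2\rceil$. The weight operator $W_\omega=\sum_{j\ge1}\Pi_j^\omega$ has spectrum in $[0,N]$, and its mean in $\psi$ is $N/2$ for every $\omega$. A pure state of fidelity $f$ with $\psi$ is at trace distance $\sqrt{1-f}$ from it, so its mean weight is at least $N/2-N\sqrt{1-f}$. We also have $\sum_{j\ge k}\Pi_j^\omega\ge W_\omega-k+1$. Integrating over successful records, and using Eq.~\eqref{eq:key} and the concavity of the square root, we obtain
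\begin{equation}
P\Big(\frac N2-k+1-N\sqrt{1-F}\Big)\le\sum_{j\ge k}\binom Njt^j .
\end{equation}
The number $N/2-k+1$ is $1$ for $N=2k$ and $1/2$ for $N=2k-1$. Since $2\binom{2k-1}{k}=\binom{2k}{k}$, both cases give $P\le(1+o(1))\binom{2k}{k}t^k$ as $t\to0$ and $F\to1$.

To attain this value, the server first applies to each link the operators
\begin{equation}
L_j=\ket1\bra{1_j}+M^{-1/2}\ket0\bra{\rm vac},\qquad j=1,\dots,M .
\end{equation}
They form a valid measurement, because $\sum_jL_j^\dagger L_j$ is the projector onto at most one photon. The server then measures the $N$ resulting qubits in an orthonormal basis. The outcome with bra $\sum_xm_x\bra x$ has the same effect as Eq.~\eqref{eq:bra} with the ancilla of Eq.~\eqref{eq:ancilla}, so Eqs.~\eqref{eq:P} and \eqref{eq:F} apply to it.

For $N=2k$, the server accepts the $\binom{2k}{k}$ orthonormal outcomes $(\bra x\pm\bra{\bar x})/\sqrt2$ with $|x|=k$. Each has $Z=1$. For $N=2k-1$, it accepts the $\binom{2k-1}{k}$ orthonormal outcomes $(\bra x+\sqrt r\bra{\bar x})/\sqrt{1+r}$ with $|x|=k$. Each has $Z=(1+r)/2$. Every accepted outcome heralds a GHZ state up to local unitaries, with $F\ge1-(N+k)\chi$. Summing Eq.~\eqref{eq:P} over the outcomes proves Eq.~\eqref{eq:ghz}.

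\section{The photon cost of specific states}

\subsection{Dicke, GHZ and generic states}

In any basis, the largest weight in the support is at least the mean weight $\sum_i\bra1\rho_i\ket1$, where $\rho_i$ is the marginal at node $i$. Hence
\begin{equation}
\kappa\ge\sum_i\lambda_{\min}(\rho_i).
\end{equation}
For a Dicke state with $k\le N/2$ excitations, this gives $\kappa\ge k$, and the usual basis attains it. For a GHZ state, it gives $\kappa\ge\lceil N/2\rceil$. This is attained by relabeling the two branches as $x$ and $\bar x$ with $|x|=\lceil N/2\rceil$.

For even $N$, the state $(\ket{0^N}+\ket{1^N})/\sqrt2$ is invariant under the antiunitary spin flip $a\ket0+b\ket1\mapsto a^*\ket1-b^*\ket0$ applied to all qubits. The flip sends every qubit vector to an orthogonal one. Thus $|\psi_x|=|\psi_{\bar x}|$ in every product basis, and $F_*\le1/2$. The computational basis gives equality.

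For any state, fix the bases at nodes $2,\dots,N$ and choose $\ket1$ at node 1 orthogonal to $\langle1^{N-1}|\psi\rangle$. The amplitude of $1^N$ then vanishes, so $\kappa\le N-1$. The condition $\kappa\le N-2$ says that the multilinear form defined by $\psi$ vanishes at a product vector together with all its first derivatives. This is the defining condition for the hyperdeterminant of $\psi$ to vanish~\cite{gkz}, so generic states have $\kappa=N-1$. For $N=3$, the hyperdeterminant is nonzero exactly on the GHZ class, and the other entangled states are W-class or biseparable~\cite{classes}.

\subsection{Graph states}

A graph state is stabilized by $X_v\prod_{w\sim v}Z_w$ for every vertex $v$. Suppose that $\nu$ vertices have pairwise disjoint closed neighborhoods. On each of these neighborhoods, use the eigenbases of the Pauli factors of its stabilizer. Label them so that the all-ones string on the neighborhood has stabilizer eigenvalue $-1$. Every string in the support of the state then has a zero in each of the $\nu$ neighborhoods, so
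\begin{equation}\label{eq:packing}
\kappa\le N-\nu .
\end{equation}
For maximum degree $\Delta$, a greedy choice gives $\nu\ge N/(\Delta^2+1)$. On the periodic square lattice with sides divisible by five, the sites $(a,b)$ with $a+2b\equiv0\pmod5$ give $\nu=N/5$. On a path, the sites $1,4,7,\dots$ give $\nu=\lceil N/3\rceil$, and so $\kappa\le\lfloor2N/3\rfloor$.

\subsection{Optimality for the linear cluster}

We show that in every product basis, some string with at most $\lceil N/3\rceil$ zeros has nonzero amplitude. Let $\ket{e_j^0},\ket{e_j^1}$ be the basis at site $j$, and let $\ket z$, $z\in\{0,1\}$, be the eigenvectors of Pauli $Z$. Define
\begin{equation}
D_j^{s}=\mathrm{diag}\big(\langle e_j^s|0\rangle,\langle e_j^s|1\rangle\big),\qquad H_{zz'}=(-1)^{zz'} .
\end{equation}
The matrices $D_j^0$ and $D_j^1$ span the diagonal matrices. The amplitude of $x$ in the linear cluster state is
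\begin{equation}
\psi_x=2^{-N/2}\bra0HD_1^{x_1}HD_2^{x_2}\cdots HD_N^{x_N}H\ket0 .
\end{equation}
Call $j$ a \emph{cut site} if its basis consists of $Z$ eigenvectors, so that $D_j^{x_j}\propto\ket{z_j}\bra{z_j}$. At every other site, $D_j^1$ is invertible. Add two fixed cut sites $0$ and $N+1$ with $z_0=z_{N+1}=0$. Up to a nonzero constant, $\psi_x$ is a product of one factor $\bra{z_a}B\ket{z_b}$ for each \emph{segment} between consecutive cut sites $a<b$, where $B=HD_{a+1}H\cdots D_{b-1}H$.

Start from $x=1^N$, for which every $B$ is invertible. Call a segment \emph{blocked} if its factor vanishes. Since $H$ has no zero entry, a blocked segment has at least one inner site. There are two ways to remove blocks at the cost of one zero, neither of which affects any other segment.

(i) For two adjacent blocked segments, change $x$ at their common cut site. This flips its value of $z$. An invertible $2\times2$ matrix has no zero row or column, so both factors become nonzero.

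(ii) For one blocked segment, change $x$ at its first inner site. As a function of the diagonal matrix $D$ at that site, the factor is $\bra{z_a}HD\ket v$ with $v\ne0$. Both components of $\bra{z_a}H$ are nonzero, so this linear function of $D$ is not identically zero. It vanishes at $D^1$, and is therefore nonzero at $D^0$.

Consider a maximal run of $j$ consecutive blocked segments. Apply (i) to disjoint adjacent pairs, and apply (ii) to the last segment if $j$ is odd. This clears the run with $\lceil j/2\rceil$ zeros and never changes site $0$ or $N+1$. Including its cut sites, the run occupies at least $2j+1\ge3\lceil j/2\rceil$ sites. Different maximal runs share no site, and there are $N+2$ sites in all. We thus obtain a nonzero amplitude with at most $\lfloor(N+2)/3\rfloor=\lceil N/3\rceil$ zeros. Together with Eq.~\eqref{eq:packing}, this proves $\kappa=\lfloor2N/3\rfloor$.

\end{document}
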